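\documentclass{article}
\usepackage[a4paper, scale=.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\en}{\mathrm{n}}
\newcommand{\ep}{\mathrm{p}}
\newcommand{\ea}{\mathrm{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Bounds independent of the Debye length for the stationary semiconductor equations with generation and ionic carriers}
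\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary drift-diffusion system for electrons, holes and ions with an external generation rate of arbitrary size. For bounded doping, the potentials and densities of every weak solution are shown to obey upper and lower bounds that depend neither on the Debye length nor on the recombination rate. Mobilities, permittivity and band edges may be merely measurable, and solutions exist in this generality. As a consequence we justify the quasi-neutral limit for discontinuous doping. For a homogeneous material and a fixed Debye length we also find the optimal growth of the densities with the generation rate.
\end{abstract}

\tableofcontents

\section{Introduction}

A solar cell, a photodiode or a sample scanned by a laser is described by van Roosbroeck's equations with a source term that creates electron-hole pairs. In perovskites, mobile ions also contribute to the space charge. Such devices consist of layers of different materials, and their scaled Debye length is often very small. One therefore wants estimates that tolerate discontinuous coefficients and do not deteriorate when the Debye length tends to zero. We prove such estimates, with no restriction on the light intensity.

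\subsection{The stationary model in a heterostructure}

Let $\Omega\subset\R^d$, $d\geq1$. The indices $\en,\ep,\ea$ refer to electrons, holes and ions, with charge numbers $z_\en=-1$, $z_\ep=1$ and $z_\ea\in\mathbb Z$. The quasi-Fermi potentials $v_\alpha$ and the electric potential $\psi$ solve
\begin{subequations}\label{model}
\begin{align}
-\nabla\cdot(n_\alpha\mu_\alpha\nabla v_\alpha)&=G-R,\qquad\alpha\in\{\en,\ep\},\label{cont}\\
-\lambda^2\nabla\cdot(\varepsilon\nabla\psi)&=n_\ep-n_\en+z_\ea n_\ea+C,\label{poisson}\\
\nabla v_\ea=0,\qquad\int_\Omega n_\ea\dx&=M_\ea,\label{mass}
\end{align}
where the densities and the recombination term are
\begin{equation}\label{state}
n_\alpha=\rho_\alpha\F_\alpha(v_\alpha-z_\alpha\psi+\xi_\alpha),\qquad
R=r(x,n_\en,n_\ep)\,(e^{v_\en+v_\ep}-1).
\end{equation}
\end{subequations}
Here $\lambda>0$ is the scaled Debye length, $G$ the generation rate and $C$ the doping. The mobilities $\mu_\alpha$, the permittivity $\varepsilon$, the densities of states $\rho_\alpha$ and the band edges $\xi_\alpha$ depend on $x$. The potentials $v_\en,v_\ep,\psi$ equal $v_\en^D,v_\ep^D,\psi^D$ on a part $\Gamma^D$ of the boundary, and the three normal fluxes vanish on the rest. We call the material \emph{homogeneous} if $\mu_\alpha=\varepsilon=\mathrm{Id}$, $\rho_\alpha=1$ and $\xi_\alpha=0$.

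When $G=0$, a maximum principle bounds the quasi-Fermi potentials by their boundary values, whatever $\lambda$ is. This underlies the classical existence theory \cite{Groger,Markowich} and the singular perturbation analysis in \cite{Markowich}. Generation destroys that principle. Small sources were treated by Busenberg, Fang and Ito \cite{BFI,FI} and, by a perturbation method, in \cite{AFR}. For the classical two-species model, \cite{FI} also covers large sources when the mobilities are constant.

The closest work is that of Abdel, Blaustein, Chainais-Hillairet, Herda and Moatti \cite[Theorem 1.5]{ABCHM}. For a homogeneous material with a bounded recombination rate, they prove that \eqref{model} has a bounded weak solution for every $G\geq0$ and $C$ in $L^p(\Omega)$, $p>d/2$. All their bounds derive from the estimate
\begin{equation}\label{old}
n_\en,\,n_\ep\leq N^D\exp\Bigl(K\,\frac{\|C\|_{L^p}+|z_\ea|S_\ea}{\lambda^2}+K\,\frac{\|G\|_{L^p}^{1/2}+r_0^{1/2}}{(N^D)^{1/2}}\Bigr),
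\end{equation}
where $N^D$, $S_\ea$ and $r_0$ bound the boundary densities, the ion density and the recombination rate. The proof eliminates the drift terms through the Poisson equation. This step produces the factor $\lambda^{-2}$, and it relies on the homogeneity of the material.

For the time-dependent equations without external generation, the quasi-neutral limit has been justified for zero doping \cite{JP} and for regular doping \cite{GLMS}. See also \cite{BCV} for discrete bounds uniform in $\lambda$ at zero doping. Bounds uniform in time for a two-dimensional model with ions, at fixed $\lambda$, were recently obtained in \cite{JN}.

\subsection{Main results}

We write $p'$ for the conjugate exponent of $p$, $|A|$ for the Lebesgue measure of $A$, and $s_+=\max\{s,0\}$.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(i)] $\Omega$ is a bounded connected Lipschitz domain, and $\Gamma^D$ has positive surface measure.
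\item[(ii)] For $\alpha\in\{\en,\ep\}$, $\F_\alpha:\R\to(0,\infty)$ is a $C^1$-diffeomorphism with $0<\F_\alpha'\leq\F_\alpha$. The map $\F_\ea:\R\to(0,S_\ea)$ is an increasing $C^1$-diffeomorphism, with $S_\ea<\infty$.
\item[(iii)] The coefficients are measurable. For some $\kappa\geq1$, the matrices $\mu_\en,\mu_\ep,\varepsilon$ are symmetric with eigenvalues in $[\kappa^{-1},\kappa]$, and $\kappa^{-1}\leq\rho_\en,\rho_\ep\leq\kappa$, $0\leq\rho_\ea\leq\kappa$, $|\xi_\alpha|\leq\kappa$.
\item[(iv)] The data $v_\en^D,v_\ep^D,\psi^D\in H^1(\Omega)$ are bounded in absolute value by some $b\geq1$, and $0<M_\ea<S_\ea\int_\Omega\rho_\ea\dx$.
\item[(v)] $G,C\in L^p(\Omega)$ and $G\geq0$, where $d_*/2<p\leq\infty$ and $d_*=\max\{d,2\}$.
\item[(vi)] The rate $r\geq0$ is a Carath\'eodory function, bounded on $\Omega\times A$ for each compact $A\subset(0,\infty)^2$.
\end{itemize}
\end{assumption}

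Boltzmann and Fermi-Dirac statistics satisfy (ii). Condition (vi) allows unbounded rates such as Auger's, and $\rho_\ea$ may vanish outside a perovskite layer. The assumptions of \cite{ABCHM}, with a continuous rate, are a special case, apart from the endpoint $p=d=1$. We set
\[
g=1+\|G\|_{L^p},\qquad\gamma=\Bigl(\frac2{d_*}-\frac1p\Bigr)^{-1}.
\]

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $C\in L^\infty(\Omega)$. For every $\lambda>0$, system \eqref{model} has a weak solution in the sense of Definition~\ref{weak}. Every weak solution satisfies
\begin{equation}\label{mainbound}
\|v_\en\|_{L^\infty}+\|v_\ep\|_{L^\infty}+\|\psi\|_{L^\infty}\leq\exp\Bigl(Kg^\gamma\max_{\alpha\in\{\en,\ep\}}\F_\alpha^{-1}(Kg)\Bigr),
\end{equation}
where $K$ depends only on $\Omega$, $\Gamma^D$, $p$, $\kappa$, $b$, $\|C\|_{L^\infty}$, $|z_\ea|S_\ea$, $\F_\en$ and $\F_\ep$. Moreover, there are constants independent of $\lambda$ and of $r$ such that
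\begin{equation}\label{densbound}
|v_\ea|\leq\overline M_\ea,\qquad0<\underline N\leq n_\en,\,n_\ep\leq\overline N,
\end{equation}
and a constant $K'$ independent of $\lambda$ such that
\begin{equation}\label{gradbound}
\|\nabla v_\en\|_{L^2}+\|\nabla v_\ep\|_{L^2}+\min\{\lambda,1\}\|\nabla\psi\|_{L^2}\leq K'.
\end{equation}
If only $C\in L^p(\Omega)$, the same statements hold with constants that depend on $\lambda^{-2}\|C\|_{L^p}$ in place of $\|C\|_{L^\infty}$.
\end{theorem}

In particular, for bounded doping the contact currents considered in \cite[Corollary 1.6]{ABCHM} are bounded uniformly in $\lambda$. We can also pass to the limit $\lambda\to0$, and the boundedness of $C$ turns out to be necessary for uniform bounds.

\begin{corollary}\label{limit}
Let Assumption~\ref{ass} hold, and consider weak solutions for a sequence $\lambda_j\to0$.
\begin{itemize}
\item[(a)] Let $C\in L^\infty(\Omega)$. Along a subsequence, $v_\ea^j$ converges, $v_\en^j$ and $v_\ep^j$ converge weakly in $H^1(\Omega)$, and $\psi^j$ and the densities converge strongly in $L^2(\Omega)$. The limit satisfies \eqref{cont} with its boundary conditions, \eqref{mass}, \eqref{state}, and
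\[
n_\ep-n_\en+z_\ea n_\ea+C=0\quad\text{almost everywhere in }\Omega.
\]
\item[(b)] If $\psi^j$, $n_\en^j$ and $n_\ep^j$ are bounded in $L^\infty(\Omega)$, then $C\in L^\infty(\Omega)$.
\end{itemize}
\end{corollary}

The second theorem concerns the dependence on $G$ in the setting of \cite{ABCHM}. Let
\[
N^D=\max_{\alpha\in\{\en,\ep\}}\|\F_\alpha(v_\alpha^D-z_\alpha\psi^D)\|_{L^\infty},\quad
D_\alpha(s)=s(\F_\alpha^{-1})'(s)\geq1,\quad
\PP(s)=\int_{N^D}^s\min\{D_\en,D_\ep\}\,\mathrm d\sigma.
\]

\begin{theorem}\label{growth}
Let Assumption~\ref{ass} hold, with a homogeneous material and $r\leq r_0$. There is $K=K(\Omega,\Gamma^D,p)$ with the following property. If $\tau\geq0$ satisfies $K\|(|C|-\tau)_+\|_{L^p}\leq\lambda^2$, then for every weak solution the number $N=\max\{\|n_\en\|_{L^\infty},\|n_\ep\|_{L^\infty}\}$ obeys
\begin{align}
N&\leq2N^D+K\bigl(\|G\|_{L^p}+r_0+\lambda^{-2}(\tau+|z_\ea|S_\ea)^2\bigr),\label{lin}\\
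\PP(N)&\leq K\bigl(\|G\|_{L^p}+r_0+\lambda^{-2}N(\|C\|_{L^p}+|z_\ea|S_\ea)\bigr).\label{press}
\end{align}
\end{theorem}

Such a $\tau$ always exists, and $\tau=\|C\|_{L^\infty}$ will do for bounded doping. With the other data fixed, the two bounds give $\PP(N)=O(g)$. Thus $N=O(g)$ for Boltzmann statistics and $N=O(g^{3/5})$ for Fermi-Dirac statistics of order $1/2$, instead of the rate $\exp(Kg^{1/2})$ in \eqref{old}. Remark~\ref{sharp} shows that these rates are attained. We do not obtain them uniformly in $\lambda$: whether the term containing $\lambda^{-2}$ in \eqref{lin} can be replaced by a constant independent of $\lambda$ and $G$ is left open.

The proof of Theorem~\ref{main} works with the energy levels $v_\en$ and $-v_\ep$ rather than with the densities. A current can cross a level $k$ above the boundary data only if light is absorbed at points where $-v_\ep<k<v_\en$. An estimate of the total dissipation shows that every long range of levels contains one for which such points are rare. An iteration in the style of De Giorgi and Stampacchia \cite{DG,St} then bounds the current through that level by a positive power of $\lambda$. On the other hand, $v_\en$ is close to its maximum on a set of definite size. This forces a current, bounded below independently of $\lambda$, through every level at bounded depth below the maximum. For small $\lambda$ the two facts are compatible only if the maximum is bounded. The other values of $\lambda$ are handled by the Poisson equation.

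Testing the two continuity equations with the same truncation of the two levels is the classical device for $G=0$, see \cite{Groger}. The proof of Theorem~\ref{growth} follows the strategy of \cite[Proposition 2.3]{ABCHM}, with other test functions, and it keeps a term of good sign that is discarded there.

\subsection{Outline}

Section~\ref{sec2} contains the a priori estimates and the proofs of Theorem~\ref{main} and Corollary~\ref{limit}. Theorem~\ref{growth} and its optimality are the subject of Section~\ref{sec3}. The appendix gives the version of Stampacchia's lemma that we need.

\section{Existence of weak solutions and uniform bounds}\label{sec2}

Let $H^1_D$ be the space of functions in $H^1(\Omega)$ with zero trace on $\Gamma^D$. Put
\[
m=\frac{d_*}{d_*-1},\qquad\beta=m\Bigl(1-\frac1{2p}\Bigr)>1,\qquad\text{so that}\quad\frac{2(\beta-1)}m=\frac1\gamma.
\]
Since $p>d_*/2$, we can fix a finite $q>2p'$ with $H^1(\Omega)\subset L^q(\Omega)$. The Poincar\'e-Sobolev inequalities read
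\begin{equation}\label{sob}
\|u\|_{L^m}\leq K\|\nabla u\|_{L^1},\qquad\|u\|_{L^q}\leq K\|\nabla u\|_{L^2},\qquad u\in H^1_D.
\end{equation}

\subsection{Notion of weak solution}

\begin{definition}\label{weak}
A weak solution is an element $(v_\ea,v_\en,v_\ep,\psi)$ of $\R\times(H^1(\Omega)\cap L^\infty(\Omega))^3$ such that $v_\en-v_\en^D$, $v_\ep-v_\ep^D$ and $\psi-\psi^D$ lie in $H^1_D$, the mass constraint \eqref{mass} holds and, with the notation \eqref{state},
\begin{align}
\int_\Omega n_\alpha\mu_\alpha\nabla v_\alpha\cdot\nabla u\dx&=\int_\Omega(G-R)u\dx,\qquad\alpha\in\{\en,\ep\},\label{wcont}\\
\lambda^2\int_\Omega\varepsilon\nabla\psi\cdot\nabla u\dx&=\int_\Omega(n_\ep-n_\en+z_\ea n_\ea+C)u\dx\label{wpsi}
\end{align}
for all $u\in H^1_D$.
\end{definition}

\subsection{A priori estimates}\label{apriori}

In this subsection $C$ is bounded and a weak solution is fixed. The letter $K$ denotes constants that depend only on the quantities listed after \eqref{mainbound}. In particular they do not depend on $\lambda$, $r$ or $G$. Set
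\[
E_\en=v_\en,\qquad E_\ep=-v_\ep,\qquad\chi=-\psi,\qquad Q=C+z_\ea n_\ea.
\]
Then $|Q|\leq c:=\|C\|_{L^\infty}+\kappa|z_\ea|S_\ea$, the term $R$ has the sign of $E_\en-E_\ep$, and
\begin{equation}\label{wchi}
\lambda^2\int_\Omega\varepsilon\nabla\chi\cdot\nabla u\dx=\int_\Omega(n_\en-n_\ep-Q)u\dx,\qquad u\in H^1_D.
\end{equation}
Nothing else about $Q$ or $R$ will be used. The structure is preserved if we exchange the indices $\en,\ep$ and reverse the signs of $E_\alpha$, $\chi$ and $Q$. It is therefore enough to bound $E_\en$, $E_\ep$ and $\chi$ from above. Note also that $\F_\alpha'\leq\F_\alpha$ gives
\begin{equation}\label{shift}
\F_\alpha(\eta)\leq\F_\alpha(\eta+t)\leq e^t\F_\alpha(\eta),\qquad t\geq0,\quad\alpha\in\{\en,\ep\}.
\end{equation}

\subsubsection{Bounds on the dissipation}

Let $I\subset\R\setminus[-b,b]$ be a finite union of open intervals. Define $\Phi_I(s)=\int_0^s\mathbf1_I(\sigma)\,\mathrm d\sigma$ and
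\[
\D(I)=\int_\Omega\bigl(n_\en|\nabla\Phi_I(E_\en)|^2+n_\ep|\nabla\Phi_I(E_\ep)|^2\bigr)\dx.
\]

\begin{lemma}\label{level}
We have $\D(I)\leq\kappa\int_\Omega G\,\bigl(\Phi_I(E_\en)-\Phi_I(E_\ep)\bigr)_+\dx$.
\end{lemma}

\begin{proof}
The functions $\Phi_I(E_\alpha)$ belong to $H^1_D$. Take $u=\Phi_I(E_\en)$ in \eqref{wcont} for electrons and $u=-\Phi_I(E_\ep)$ for holes, and add. This gives
\[
\kappa^{-1}\D(I)\leq\int_\Omega(G-R)\bigl(\Phi_I(E_\en)-\Phi_I(E_\ep)\bigr)\dx.
\]
As $\Phi_I$ is nondecreasing, $R\,(\Phi_I(E_\en)-\Phi_I(E_\ep))\geq0$.
\end{proof}

For $I_0=\R\setminus[-b,b]$ we write
\[
\D=\D(I_0),\qquad e_\alpha=\Phi_{I_0}(E_\alpha),\qquad\eta_\en=e_\en-\chi,\qquad\eta_\ep=\chi-e_\ep.
\]
On $\Gamma^D$ we have $e_\alpha=0$ and $|\eta_\alpha|\leq b$. Since $|E_\alpha-e_\alpha|\leq b$ in $\Omega$, \eqref{shift} yields
\begin{equation}\label{comp}
\kappa_1^{-1}\F_\alpha(\eta_\alpha)\leq n_\alpha\leq\kappa_1\F_\alpha(\eta_\alpha),\qquad\kappa_1=\kappa e^{b+\kappa}.
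\end{equation}
Let $\Lambda=6\kappa_1^2$ and $P_0=\max\{2\kappa_1(c+1),\Lambda\F_\en(b),\Lambda\F_\ep(b)\}$. For $P\geq P_0$ put
\[
\sigma_\alpha=\F_\alpha^{-1}(P/\Lambda),\qquad s(P)=\max\{\F_\en^{-1}(P),\F_\ep^{-1}(P)\},
\]
so that $1\leq b\leq\sigma_\alpha\leq s(P)$. The next lemma controls the regions where one carrier greatly outnumbers the other. Its constants do not depend on $P$ or $s$.

\begin{lemma}\label{space}
Let $P\geq P_0$ and $s\geq s(P)$. Then
\begin{equation}\label{layer}
\int_{\{2s<\eta_\en<4s,\ \eta_\ep\leq\sigma_\ep\}}|\nabla\chi|^2\dx\leq\frac{Ks\D}P.
\end{equation}
Moreover, there is $Z_\en\in H^1_D$ with $0\leq Z_\en\leq1$ such that
\begin{equation}\label{cutoff}
Z_\en=1\ \text{ on }\{\eta_\en\geq4s,\ \eta_\ep\leq\sigma_\ep\},\qquad\|\nabla Z_\en\|_{L^1}\leq\frac{K\lambda\D}P.
\end{equation}
The same holds with $\en$ and $\ep$ exchanged.
\end{lemma}

\begin{proof}
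Define
\[
H=\bigl(f(\eta_\en)-h(\eta_\ep)\bigr)_+,\qquad f(\eta)=\min\Bigl\{\frac{(\eta-s)_+}s,3\Bigr\},\qquad h=\frac{\Lambda\F_\ep}P.
\]
Then $H\in H^1_D$, because $s\geq b$. On $\{H>0\}$ we have $\eta_\en>s$ and $h(\eta_\ep)<3$. By \eqref{comp}, this implies $n_\en\geq P/\kappa_1$ and $n_\ep\leq P/(2\kappa_1)$, and so $n_\en-n_\ep-Q\geq1$. On the same set, with $f'=f'(\eta_\en)$ and $h'=h'(\eta_\ep)$,
\begin{gather*}
0\leq f'\leq1\leq\frac{Kn_\en}P,\qquad0\leq h'\leq h(\eta_\ep)\leq\min\Bigl\{3,\frac{Kn_\ep}P\Bigr\},\\
\nabla H=f'\nabla e_\en+h'\nabla e_\ep-(f'+h')\nabla\chi.
\end{gather*}
Taking $u=H$ in \eqref{wchi} gives
\[
\int_{\{H>0\}}(f'+h')\,\varepsilon\nabla\chi\cdot\nabla\chi\dx+\frac1{\lambda^2}\int_\Omega H\dx\leq\int_{\{H>0\}}\varepsilon\nabla\chi\cdot(f'\nabla e_\en+h'\nabla e_\ep)\dx.
\]
By Young's inequality,
\begin{equation}\label{Hest}
\int_{\{H>0\}}(f'+h')|\nabla\chi|^2\dx+\frac1{\lambda^2}\int_\Omega H\dx\leq K\int_{\{H>0\}}\bigl(f'|\nabla e_\en|^2+h'|\nabla e_\ep|^2\bigr)\dx\leq\frac{K\D}P.
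\end{equation}
On the domain of integration in \eqref{layer} we have $f(\eta_\en)>1\geq h(\eta_\ep)$ and $f'=1/s$. This proves \eqref{layer}.

Since $f'+h'\leq4$ on $\{H>0\}$, \eqref{Hest} also gives $\|\nabla H\|_{L^2}^2\leq K\D/P$ and $|\{H>1\}|\leq K\lambda^2\D/P$. Hence $Z_\en=\min\{(H-1)_+,1\}$ satisfies \eqref{cutoff}, by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}\label{diss}
There is a constant $K_0\geq P_0$ such that, with $s_g=s(K_0g)$,
\[
\D\leq Kgs_g,\qquad\int_\Omega(E_\en-E_\ep)_+\dx\leq Ks_g.
\]
\end{proposition}

\begin{proof}
Fix $P\geq P_0$ and let $\Theta=(\eta_\en-\sigma_\en)_++(\eta_\ep-\sigma_\ep)_+\in H^1_D$. For $s\geq s(P)$ we estimate $\nabla\Theta$ on $\{2s<\Theta<3s\}$.

Where both terms of $\Theta$ are positive, $\nabla\Theta=\nabla e_\en-\nabla e_\ep$ and $n_\en,n_\ep\geq P/K$. Where only the first is positive, $\nabla\Theta=\nabla e_\en-\nabla\chi$, $n_\en\geq P/K$, $2s<\eta_\en<4s$ and $\eta_\ep\leq\sigma_\ep$, so \eqref{layer} applies. The third case is symmetric. As $s\geq1$, we obtain
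\[
\int_{\{2s<\Theta<3s\}}|\nabla\Theta|^2\dx\leq\frac{Ks\D}P.
\]
Applying \eqref{sob} to $\min\{(\Theta-2s)_+,s\}$ gives
\[
|\{\Theta\geq3s\}|\leq K\Bigl(\frac\D{Ps}\Bigr)^{q/2},\qquad s\geq s(P).
\]
Since $q/2>p'$, integration of the distribution function yields $\|\Theta\|_{L^{p'}}\leq K(s(P)+\D/P)$. Now $e_\en-e_\ep=\eta_\en+\eta_\ep\leq\Theta+2s(P)$. Together with Lemma~\ref{level}, this shows that
\[
\|(e_\en-e_\ep)_+\|_{L^{p'}}\leq K\Bigl(s(P)+\frac\D P\Bigr),\qquad\D\leq K_1g\Bigl(s(P)+\frac\D P\Bigr),
\]
with $K$ and $K_1$ independent of $P$. Choose $P=K_0g$ with $K_0=\max\{P_0,2K_1\}$. Since $\D$ is finite, the last term can be absorbed. Both claims follow, because $|E_\alpha-e_\alpha|\leq b\leq s_g$.
\end{proof}

\subsubsection{Bounds on the potentials}

Fix $L\geq0$ so large that
\begin{equation}\label{defL}
\kappa^{-1}\F_\alpha(L-\kappa)\geq\kappa\F_{\alpha'}(\kappa-L)+c\qquad\text{for all }\alpha,\alpha'\in\{\en,\ep\},
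\end{equation}
and set
\[
V=\max\Bigl\{b,\esssup_\Omega E_\en\Bigr\},\qquad\Omega_V=\{E_\en>V-1\}.
\]

\begin{lemma}\label{top}
Almost everywhere in $\Omega$,
\begin{equation}\label{topell}
E_\ep\leq V,\qquad\chi\leq V+L,\qquad n_\en\geq K^{-1}e^{E_\en-V}.
\end{equation}
If $V\geq b+1$, then $|\Omega_V|\geq K^{-1}g^{-\gamma}$.
\end{lemma}

\begin{proof}
Lemma~\ref{level} gives $\D((V,\infty))=0$, so $(E_\ep-V)_+\in H^1_D$ vanishes. On $\{\chi>V+L\}$ we then have $n_\en-n_\ep-Q\leq0$, by \eqref{defL}. Taking $u=(\chi-V-L)_+$ in \eqref{wchi} proves the second bound. The third follows from \eqref{state} and \eqref{shift}.

Let $V\geq b+1$ and $u=(E_\en-V+1)_+\in H^1_D$, so that $\|u\|_{L^\infty}=1$. On $\{u>0\}$ we have $n_\en\geq1/K$. For $t\geq0$, Lemma~\ref{level} with $I=(V-1+t,\infty)$ gives
\[
\int_{\{u>t\}}|\nabla u|^2\dx\leq K\int_\Omega G(u-t)_+\dx\leq Kg\,|\{u>t\}|^{1/p'}.
\]
By Lemma~\ref{stamp}, $1\leq Kg|\Omega_V|^{1/\gamma}$.
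\end{proof}

We first derive a bound that is useful when $\lambda$ is not too small.

\begin{proposition}\label{fixed}
We have $V\leq Kg^\gamma(gs_g+\lambda^{-2})$.
\end{proposition}

\begin{proof}
We may assume that $\ell=V-1-2b\geq1$. Let $T(\sigma)=\min\{(\sigma-b)_+/\ell,1\}$ and take
\[
u=\min\{T(\chi),(1-\eta_\en)_+\}\in H^1_D
\]
in \eqref{wchi}. We have $0\leq u\leq1$, and $\eta_\en<1$ wherever $u>0$. So the right-hand side of \eqref{wchi} is at most $K$.

On the set $\{0<1-\eta_\en<T(\chi)\}$ we have $\eta_\en>0$, hence $n_\en\geq1/K$, and
\[
\varepsilon\nabla\chi\cdot\nabla u=\varepsilon\nabla\chi\cdot(\nabla\chi-\nabla e_\en)\geq-Kn_\en|\nabla e_\en|^2.
\]
Outside this set, $\nabla u$ equals $T'(\chi)\nabla\chi$ or $0$, and $u=T(\chi)$ on $\{\eta_\en\leq0\}$. Therefore
\[
\int_{\{\eta_\en\leq0\}}T'(\chi)|\nabla\chi|^2\dx\leq K(\D+\lambda^{-2}).
\]
Now consider $w=T(\max\{e_\en,\chi\})\in H^1_D$, which equals $1$ on $\Omega_V$. We have $w=T(\chi)$ on $\{\eta_\en\leq0\}$. On $\{\eta_\en>0\}$ we have $w=T(e_\en)$ and $n_\en\geq1/K$. Since $T'\leq1/\ell\leq1$, Poincar\'e's inequality gives
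\[
|\Omega_V|\leq K\|\nabla w\|_{L^2}^2\leq\frac K\ell(\D+\lambda^{-2}).
\]
We conclude with Lemma~\ref{top} and Proposition~\ref{diss}.
\end{proof}

For a level $k\in\R$, define
\[
\Delta_k=(k-E_\en)_++(E_\ep-k)_+.
\]
The next lemma says that if $\Delta_k$ is rarely small, then hardly any current crosses the level $k$.

\begin{lemma}\label{window}
There is a constant $\delta_0>0$, with the same dependence as $K$, such that the following holds. If $k\geq b+2$ and $|\{\Delta_k<2\}|\leq\delta_0g^{-\gamma}$, then
\[
\D((k-1,k+1))\leq Kg\,(\lambda\D)^{m/p'}.
\]
\end{lemma}

\begin{proof}
For $0\leq t\leq1$ let $S_t=\{\Delta_k<2-t\}$ and $J_t=(k-2+t,k+2-t)$. Suppose that $\Phi_{J_t}(E_\en)>\Phi_{J_t}(E_\ep)$ at some point. Then $E_\en>E_\ep$, $E_\en>\inf J_t$ and $E_\ep<\sup J_t$ there. At most one term of $\Delta_k$ is then positive, so the point lies in $S_t$. Lemma~\ref{level} thus gives
\begin{equation}\label{winD}
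\D(J_t)\leq Kg\,|S_t|^{1/p'}.
\end{equation}

Apply Lemma~\ref{space} with $P=P_0$ and $s=s_0:=s(P_0)$, and let $Z=\max\{Z_\en,Z_\ep\}$. Then $\|\nabla Z\|_{L^1}\leq K\lambda\D$. We claim that
\begin{equation}\label{winell}
n_\en,\,n_\ep\geq1/K\quad\text{on }S_0\cap\{Z<1\}.
\end{equation}
On $S_0$ we have $E_\ep-E_\en\leq\Delta_k<2$. Since $\Phi_{I_0}$ is nondecreasing and $1$-Lipschitz, it follows that $\eta_\en+\eta_\ep>-2$. If $Z_\en<1$, then $\eta_\en<4s_0$ or $\eta_\ep>\sigma_\ep$. In both cases $\eta_\ep>-2-4s_0$. The same argument bounds $\eta_\en$ from below, and \eqref{comp} gives \eqref{winell}.

For $0\leq t<t'\leq1$ let
\[
w=\min\Bigl\{\frac{(2-t-\Delta_k)_+}{t'-t},1\Bigr\}.
\]
This function equals $1$ on $S_{t'}$ and vanishes outside $S_t$. It belongs to $H^1_D$, because $\Delta_k\geq k-b\geq2$ on $\Gamma^D$. On $S_t$ we have $|\nabla\Delta_k|\leq|\nabla\Phi_{J_t}(E_\en)|+|\nabla\Phi_{J_t}(E_\ep)|$. We apply the first inequality of \eqref{sob} to $\max\{w,Z\}$, noting that $w>Z$ implies $Z<1$. With \eqref{winell}, this gives
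\[
|S_{t'}|^{1/m}\leq\frac K{t'-t}\int_{S_t\cap\{Z<1\}}|\nabla\Delta_k|\dx+K\|\nabla Z\|_{L^1}\leq\frac K{t'-t}|S_t|^{1/2}\D(J_t)^{1/2}+K\lambda\D.
\]
By \eqref{winD}, the function $y(t)=|S_t|^{1/m}$ therefore satisfies
\[
y(t')\leq\frac{Kg^{1/2}}{t'-t}\,y(t)^\beta+K\lambda\D.
\]
Moreover $g^{1/2}y(0)^{\beta-1}\leq\delta_0^{1/(2\gamma)}$. If $\delta_0$ is small enough, Lemma~\ref{iter} gives $y(1)\leq K\lambda\D$. It remains to use \eqref{winD} with $t=1$.
\end{proof}

\begin{proposition}\label{uniform}
Let $\omega=g^\gamma s_g$. Then $V\leq K\omega$ or $\lambda\geq e^{-K\omega}$. In both cases $V\leq e^{K\omega}$.
\end{proposition}

\begin{proof}
The inequality $\Delta_k(x)<2$ implies $E_\ep(x)-2<k<E_\en(x)+2$. By Fubini's theorem and Proposition~\ref{diss},
\[
\int_\R|\{\Delta_k<2\}|\,\mathrm dk\leq\int_\Omega\bigl((E_\en-E_\ep)_++4\bigr)\dx\leq K_2s_g.
\]
Put $t_*=K_2\omega/\delta_0$. If $V\leq b+4+t_*$, the first alternative holds. Otherwise there is $k\in[V-2-t_*,V-2]$ with $|\{\Delta_k<2\}|\leq\delta_0g^{-\gamma}$, and $k\geq b+2$.

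Let $I=(k-1,k+1)$. The function $\Phi_I(E_\en)\in H^1_D$ equals $2$ on $\Omega_V$. By \eqref{topell}, $n_\en\geq e^{-t_*}/K$ wherever $E_\en\in I$. Lemma~\ref{top}, Poincar\'e's inequality and Lemma~\ref{window} now give
\[
g^{-\gamma}\leq K|\Omega_V|\leq K\|\nabla\Phi_I(E_\en)\|_{L^2}^2\leq Ke^{t_*}\D(I)\leq Ke^{t_*}g\,(\lambda\D)^{m/p'}.
\]
Since $\D\leq Kgs_g$ and $p'<\infty$, we deduce $\lambda^{-1}\leq e^{K\omega}$. Proposition~\ref{fixed} then yields $V\leq e^{K\omega}$.
\end{proof}

\subsection{Existence proof and quasi-neutral limit}

\subsubsection{Proof of Theorem~\ref{main}}

\emph{Step 1: bounds.} Let $C$ be bounded. Proposition~\ref{uniform} and \eqref{topell} bound $E_\en$, $E_\ep$ and $\chi$ from above. By symmetry they are also bounded from below, which proves \eqref{mainbound}. The bounds on $n_\en$ and $n_\ep$ follow from \eqref{state}. The mass constraint gives
\[
\Bigl|v_\ea-\F_\ea^{-1}\Bigl(\frac{M_\ea}{\int_\Omega\rho_\ea\dx}\Bigr)\Bigr|\leq|z_\ea|\,\|\psi\|_{L^\infty}+\kappa,
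\]
so \eqref{densbound} holds. By Assumption~\ref{ass}(vi), $R$ is then bounded independently of $\lambda$. Taking $u=v_\alpha-v_\alpha^D$ in \eqref{wcont} and $u=\psi-\psi^D$ in \eqref{wpsi} proves \eqref{gradbound}.

\smallskip
\emph{Step 2: existence.} Let $M\geq b+1$ exceed the right-hand side of \eqref{mainbound} by at least $1$, and let
\[
\mathcal K=\bigl\{(\bar v_\en,\bar v_\ep,\bar\psi)\in L^2(\Omega)^3:\ |\bar v_\en|,|\bar v_\ep|\leq M,\ |\bar\psi|\leq M+L\bigr\}.
\]
For an element of $\mathcal K$, the mass constraint determines a unique $\bar v_\ea\in\R$, which depends continuously on $\bar\psi$. Define $\bar n_\alpha$ by \eqref{state}. With $\bar W=\bar v_\en+\bar v_\ep$, put
\[
\bar G=G\min\bigl\{1,M-|\bar v_\en|,M-|\bar v_\ep|\bigr\},\qquad\bar r=r(x,\bar n_\en,\bar n_\ep)\int_0^1e^{t\bar W}\,\mathrm dt.
\]
Consider the linear problem
\begin{align*}
-\nabla\cdot(\bar n_\alpha\mu_\alpha\nabla v_\alpha)+\bar r\,(v_\en+v_\ep)&=\bar G,\qquad\alpha\in\{\en,\ep\},\\
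-\lambda^2\nabla\cdot(\varepsilon\nabla\psi)&=\bar n_\ep-\bar n_\en+z_\ea\bar n_\ea+C,
\end{align*}
with the boundary conditions of \eqref{model}. Since $\bar r\geq0$ is bounded and $H^1(\Omega)\subset L^{p'}(\Omega)$, the Lax-Milgram theorem gives a unique solution, bounded in $H^1(\Omega)^3$ uniformly on $\mathcal K$.

Truncating $v_\en,v_\ep$ at $\pm M$ and $\psi$ at $\pm(M+L)$ defines a map $\mathcal K\to\mathcal K$ with relatively compact range. It is continuous. Indeed, along a subsequence of a convergent sequence in $\mathcal K$, the coefficients converge almost everywhere and are dominated, so weak limits of the solutions solve the limit problem. Schauder's theorem provides a fixed point.

At the fixed point, test the continuity equations with $u_\en=(v_\en-M)_+$ and $u_\ep=-(-v_\ep-M)_+$. We have $\bar Gu_\alpha=0$, because $|\bar v_\alpha|=M$ wherever $u_\alpha\neq0$. We also have $(v_\en+v_\ep)(u_\en+u_\ep)\geq0$. Adding the two equations gives $u_\en=u_\ep=0$. Together with the symmetric argument, this shows that $v_\alpha=\bar v_\alpha$.

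On $\{\psi>M+L\}$ we have $\bar\psi=M+L$, so the right-hand side of the Poisson equation is nonpositive there by \eqref{defL}. Hence $\psi\leq M+L$. Likewise $\psi\geq-M-L$, and so $\psi=\bar\psi$.

We have obtained a weak solution of \eqref{model} with $\bar G$ in place of $G$. Since $0\leq\bar G\leq G$, Step 1 gives $|v_\en|,|v_\ep|\leq M-1$. Therefore $\bar G=G$.

\smallskip
\emph{Step 3: unbounded doping.} Let $C\in L^p(\Omega)$, and let $\psi_C\in H^1_D$ be the weak solution of $-\lambda^2\nabla\cdot(\varepsilon\nabla\psi_C)=C$. For $u=(\pm\psi_C)_+$ and $t\geq0$, testing with $(u-t)_+$ and using $H^1_D\subset L^{2p'}(\Omega)$ gives
\[
\int_{\{u>t\}}|\nabla u|^2\dx\leq K\lambda^{-4}\|C\|_{L^p}^2\,|\{u>t\}|^{1/p'}.
\]
By Lemma~\ref{stamp}, $\|\psi_C\|_{L^\infty}+\|\nabla\psi_C\|_{L^2}\leq K\lambda^{-2}\|C\|_{L^p}$. In the unknown $\psi-\psi_C$, system \eqref{model} becomes a system of the same form, with zero doping and with the bounded band edges $\xi_\alpha-z_\alpha\psi_C$. Steps 1 and 2 apply to it.\qed

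\subsubsection{Proof of Corollary~\ref{limit}}

Here $K$ denotes constants independent of $j$.

(a) By Theorem~\ref{main} we may assume that $v_\ea^j\to v_\ea$, and that $v_\alpha^j\to v_\alpha$ weakly in $H^1(\Omega)$ and almost everywhere for $\alpha\in\{\en,\ep\}$. We identify the limit of $\psi^j$ by a monotonicity argument of Minty type. Define
\[
\varrho_j(x,\sigma)=C+\sum_{\alpha\in\{\en,\ep,\ea\}}z_\alpha\rho_\alpha\F_\alpha(v_\alpha^j-z_\alpha\sigma+\xi_\alpha),
\]
and define $\varrho$ in the same way from the limits $v_\alpha$. For almost every $x$, the map $\varrho(x,\cdot)$ is a decreasing bijection of $\R$. Its zero $\psi(x)$ is measurable, and it is bounded by \eqref{defL}. Dominated convergence gives $\varrho_j(\cdot,\psi)\to0$ in $L^1(\Omega)$. On a fixed interval containing the values of $\psi$ and of all the $\psi^j$, we have $|\varrho_j|\leq K$ and $\partial_\sigma\varrho_j\leq-1/K$.

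For $\zeta\in\psi^D+H^1_D$, equation \eqref{wpsi} gives
\[
\int_\Omega\varrho_j(\cdot,\psi^j)(\psi^j-\zeta)\dx=\lambda_j^2\int_\Omega\varepsilon\nabla\psi^j\cdot\nabla(\psi^j-\zeta)\dx\geq-K\lambda_j^2\|\nabla\zeta\|_{L^2}^2.
\]
Consequently
\begin{align*}
\|\psi^j-\psi\|_{L^2}^2&\leq K\int_\Omega\bigl(\varrho_j(\cdot,\psi)-\varrho_j(\cdot,\psi^j)\bigr)(\psi^j-\psi)\dx\\
&\leq K\bigl(\|\varrho_j(\cdot,\psi)\|_{L^1}+\|\zeta-\psi\|_{L^1}+\lambda_j^2\|\nabla\zeta\|_{L^2}^2\bigr).
\end{align*}
Let $j\to\infty$, and then let $\zeta\to\psi$ in $L^1(\Omega)$. This shows that $\psi^j\to\psi$ in $L^2(\Omega)$. Along a further subsequence, the densities and the recombination terms converge boundedly almost everywhere. We can thus pass to the limit in \eqref{wcont} and \eqref{mass}. The neutrality relation is the definition of $\psi$.

(b) Taking $u=\psi^j-\psi^D$ in \eqref{wpsi} gives $\lambda_j\|\nabla\psi^j\|_{L^2}\leq K$. For fixed $u$, the left-hand side of \eqref{wpsi} therefore tends to zero. So $C$ is the limit in the sense of distributions of the uniformly bounded functions $n_\en^j-n_\ep^j-z_\ea n_\ea^j$.\qed

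\section{Optimal growth with the generation rate}\label{sec3}

In this section the material is homogeneous, and $K$ depends only on $\Omega$, $\Gamma^D$ and $p$. The densities of a weak solution lie in $H^1(\Omega)\cap L^\infty(\Omega)$, and
\[
n_\alpha\nabla v_\alpha=D_\alpha(n_\alpha)\nabla n_\alpha+z_\alpha n_\alpha\nabla\psi.
\]

\begin{proof}[Proof of Theorem~\ref{growth}]
We may assume that $N>N^D$. Let $\Pi$ be either $\PP$ or the function $s\mapsto s-N^D$. In both cases $\Pi(N^D)=0$ and $0<\Pi'\leq D_\alpha$. Set
\[
u=\max\{\Pi(n_\en),\Pi(n_\ep),0\}\in H^1_D,\qquad U=\|u\|_{L^\infty}=\Pi(N).
\]
For $t\geq0$ let $u_\alpha=(\Pi(n_\alpha)-t)_+$ and $h(s)=\int_{N^D}^s\sigma\,\Pi'(\sigma)\mathbf1_{\{\Pi(\sigma)>t\}}\,\mathrm d\sigma$. The functions $u_\alpha$ and $h(n_\alpha)$ belong to $H^1_D$, and $n_\alpha\nabla u_\alpha=\nabla h(n_\alpha)$.

Test \eqref{wcont} with $u_\alpha$, add the two equations, and use $R\geq-r_0$. Then use \eqref{wpsi} with the test function $h(n_\en)-h(n_\ep)$. With $Q=C+z_\ea n_\ea$, this gives
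\[
\int_\Omega\bigl(|\nabla u_\en|^2+|\nabla u_\ep|^2\bigr)\dx\leq\int_\Omega(G+r_0)(u_\en+u_\ep)\dx+\frac1{\lambda^2}\int_\Omega(n_\ep-n_\en+Q)\bigl(h(n_\en)-h(n_\ep)\bigr)\dx.
\]
The function $h$ is nondecreasing, and $|h(n_\en)-h(n_\ep)|\leq N|u_\en-u_\ep|$. Hence
\begin{equation}\label{ineq}
\int_{\{u>t\}}|\nabla u|^2\dx\leq\int_{\{u>t\}}\Bigl(2U(G+r_0)+\frac N{\lambda^2}\bigl(|Q|-|n_\en-n_\ep|\bigr)_+|u_\en-u_\ep|\Bigr)\dx.
\end{equation}

Take first $\Pi=\PP$. Since $|u_\en-u_\ep|\leq U$, H\"older's inequality and Lemma~\ref{stamp} give
\[
U^2\leq KU\bigl(\|G\|_{L^p}+r_0+\lambda^{-2}N\|Q\|_{L^p}\bigr),
\]
which proves \eqref{press}.

Now take $\Pi(s)=s-N^D$, and put $\tau'=\tau+|z_\ea|S_\ea$. We have $|u_\en-u_\ep|\leq\min\{U,|n_\en-n_\ep|\}$ and $|Q|\leq(|C|-\tau)_++\tau'$. Therefore
\[
\bigl(|Q|-|n_\en-n_\ep|\bigr)_+|u_\en-u_\ep|\leq U(|C|-\tau)_++(\tau')^2.
\]
From \eqref{ineq} and Lemma~\ref{stamp} we obtain
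\[
U^2\leq K_3\Bigl(U(\|G\|_{L^p}+r_0)+\frac{NU}{\lambda^2}\|(|C|-\tau)_+\|_{L^p}+\frac{N(\tau')^2}{\lambda^2}\Bigr).
\]
If $N\leq2N^D$, then \eqref{lin} is clear. Otherwise $N\leq2U$. The middle term is then absorbed as soon as $4K_3\|(|C|-\tau)_+\|_{L^p}\leq\lambda^2$, and \eqref{lin} follows.
\end{proof}

\begin{remark}[Optimality]\label{sharp}
Let $\F_\en=\F_\ep$, $C=0$, $z_\ea=0$, $r=0$, and let the Dirichlet data vanish. Test both equations \eqref{wcont} with $\psi$, subtract, and use \eqref{wpsi}. This gives
\[
\int_\Omega(n_\en+n_\ep)|\nabla\psi|^2\dx=-\frac1{\lambda^2}\int_\Omega(n_\en-n_\ep)\bigl(\PP(n_\en)-\PP(n_\ep)\bigr)\dx\leq0.
\]
So every weak solution has $\psi=0$ and $\PP(n_\en)=\PP(n_\ep)=w$, where $w\in H^1_D$ solves $-\Delta w=G$. Thus $\PP(N)=\|w\|_{L^\infty}$ is positively homogeneous of degree one in $G$, and the rate in Theorem~\ref{growth} is attained for every $\lambda$.

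For $d\geq3$ the same example shows that $p=d/2$ cannot be allowed. If $0\in\Omega$ and $G=|x|^{-2}\bigl|\log|x|\bigr|^{-1}$ in a small ball around $0$, with $G=0$ elsewhere, then $G\in L^{d/2}(\Omega)$ and $w$ is unbounded. No bounded weak solution exists in that case.
\end{remark}

\appendix
\section{Stampacchia's lemma with an error term}

The first lemma is a variant of \cite[Lemma 4.1]{St}, and the second is its classical consequence.

\begin{lemma}\label{iter}
Let $\beta>1$, $A,T>0$, $\delta\geq0$ and $\theta=2^{-1/(\beta-1)}$. Let $y:[0,T]\to[0,\infty)$ be nonincreasing, with
\[
y(t')\leq\frac A{t'-t}\,y(t)^\beta+\delta\qquad\text{for }0\leq t<t'\leq T.
\]
If $4Ay(0)^{\beta-1}\leq\theta T$, then $y(T)\leq2\delta/\theta$.
\end{lemma}

\begin{proof}
Let $t_j=T(1-2^{-j})$. Suppose that $y(t_j)\leq\theta^jy(0)$, which is true for $j=0$. Since $2\theta^{\beta-1}=1$, we get
\[
y(t_{j+1})\leq\frac{2A}T\,y(0)^\beta\theta^j+\delta\leq\frac12\theta^{j+1}y(0)+\delta.
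\]
If $2\delta\leq\theta^{j+1}y(0)$, the induction continues. If not, then $y(T)\leq\theta^jy(0)<2\delta/\theta$. If the induction never stops, then $y(T)=0$.
\end{proof}

\begin{lemma}\label{stamp}
Let $B>0$, and let $u\in H^1_D$ be nonnegative with $\int_{\{u>t\}}|\nabla u|^2\dx\leq B\,|\{u>t\}|^{1/p'}$ for all $t\geq0$. Then
\[
\|u\|_{L^\infty}^2\leq KB\,|\{u>0\}|^{1/\gamma},\qquad K=K(\Omega,\Gamma^D,p).
\]
\end{lemma}

\begin{proof}
Let $y(t)=|\{u>t\}|^{1/m}$. For $t'>t\geq0$, \eqref{sob} and the Cauchy-Schwarz inequality give
\[
(t'-t)\,y(t')\leq K\|\nabla(u-t)_+\|_{L^1}\leq KB^{1/2}y(t)^\beta.
\]
By Lemma~\ref{iter} with $\delta=0$, we have $y(T)=0$ as soon as $T\geq KB^{1/2}y(0)^{\beta-1}$. Finally, $y(0)^{2(\beta-1)}=|\{u>0\}|^{1/\gamma}$.
\end{proof}

\end{document}
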